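# The sharp cost of non-adaptivity in quantitative information flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boreale and Pampaloni proved that, in a mechanism with $k$ actions, every adaptive strategy of length $l$ is matched in leakage by a non-adaptive strategy of length $kl$. We show that for Shannon leakage the number of actions can be removed from this bound. With $n$ secrets, $O(n^2l)$ non-adaptive queries always suffice, with no loss of leakage, and the optimal worst-case length is $(1+o(1))\min\{k,\binom n2\}\,l$. For arbitrary uncertainty measures, a single non-adaptive strategy of length $O(ln\log n)$ matches all adaptive ones up to any fixed additive error. Such an error is unavoidable: exact matching for general measures needs asymptotically the full factor $k$, even with two secrets.

## 1. Introduction

### Setting

We use the model of [BP]. A mechanism has $n\ge2$ secrets, $k$ actions and a finite set of answers. The secret $X$ has prior $p$. A query with action $a$ returns an answer drawn from $M_a(\cdot|X)$, using fresh randomness.

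A *strategy* $\sigma$ of length $l$ makes at most $l$ queries, each chosen as a function of the previous answers. Its transcript is $Y_\sigma$. A non-adaptive strategy is called a *list*.

An *uncertainty measure* is a continuous concave function $U$ of a distribution on the secrets. Write $U(X|Y)$ for the expected value of $U$ at the posterior. The leakage of $\sigma$ is $U(p)-U(X|Y_\sigma)$. A list $\tau$ *matches* $\sigma$ if
$$U(X|Y_\tau)\le U(X|Y_\sigma).$$
The symbols $H$, $I$ and $D$ denote Shannon entropy, mutual information and relative entropy, in nats.

### Previous results

Boreale and Pampaloni [BP, §4.2] proved that, for every $U$, a strategy of length $l$ that uses $k$ actions is matched by a list of length $kl$. To my knowledge this has remained the best bound valid for all mechanisms, priors and lengths, even for $U=H$. It says little when $k$ is huge, as in a chosen-message attack on a short subkey.

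Bounds independent of $k$ are known in restricted regimes.

* For a fixed mechanism with two secrets, adaptivity does not improve the error exponent as $l\to\infty$ (Hayashi [H]).
* For more secrets it can. The bounds of Nitinawarat, Atia and Veeravalli [NAV, Theorems 1 and 2] imply, under a common-support assumption, that the exponent improves by a factor of at most $\binom n2$. This is a limit statement for a fixed mechanism and prior, and gives no uniform comparison at a given length.
* Kazemi, Pensia and Jog [KPJ] show that, for two secrets, $4l+1$ non-adaptive queries reach any error probability that $l$ adaptive ones reach, provided that this error is at most $1/16$ of the smaller prior probability.
* For monotone submodular objectives of *independent* answers, adaptivity gains at most a factor 2 in value [BSZ]. Our answers are correlated through $X$, and we ask for no loss in value.

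### New results

Let $L(n,k,l)$ be the least integer with the following property. In every mechanism with $n$ secrets and at most $k$ actions, under every prior, every strategy of length $l$ is matched for $U=H$ by a list of length at most $L(n,k,l)$. The theorem of [BP] gives $L\le kl$.

**Theorem 1 (Shannon leakage).** For all $n\ge2$ and $k,l\ge1$:

* **(a)** $L(n,k,l)\le\big(n(n-1)+\lceil4n\ln(80n)\rceil\big)\,l$.
* **(b)** $L(n,k,l)\le\big(1+O(\min\{n,l\}^{-1/4})\big)\binom n2\,l$, with an absolute implied constant.
* **(c)** $L(n,k,l)\ge\min\{k-1,\binom n2\}\,(l-1)$.

Consequently, as $n,k,l\to\infty$ at arbitrary relative rates,
$$L(n,k,l)=(1+o(1))\,\min\Big\{k,\binom n2\Big\}\,l .$$

Unlike the list in [BP], ours depends on the prior and on the matrices $M_a$.

The next result covers every uncertainty measure. Let $\omega_U$ be a nondecreasing concave modulus of continuity of $U$ for total variation distance. Every $U$ has one with $\omega_U(\varepsilon)\to0$ as $\varepsilon\to0$. For error probability, and for any Bayes risk with losses in $[0,1]$, one can take $\omega_U(\varepsilon)=\varepsilon$.

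**Theorem 2 (all measures at once).** For every mechanism, prior, $l$ and $\varepsilon>0$, there is one list $\tau$ of length at most $\lceil nH(X)/\varepsilon^2\rceil\,l$ such that
$$U(X|Y_\tau)\le U(X|Y_\sigma)+\omega_U(\varepsilon)$$
for every $U$ and every strategy $\sigma$ of length $l$. For $\varepsilon=1/4$, an expansion factor $\Omega(n)$ can be necessary.

Finally, we determine what exact matching costs for general $U$.

**Theorem 3 (exact matching for other measures).**

* **(a)** For every $U$, length $k(l-1)+1$ suffices. This is optimal: $L(2k,k,l)=k(l-1)+1$.
* **(b)** For $l\ge k\ge2$, there are a mechanism with two secrets and $k$ actions, a measure $U$, a prior, and a strategy of length $l$ that no list shorter than $kl-\binom k2$ matches.
* **(c)** Let $U(p)=1-\max_xp_x$ and $p=(2/3,1/3)$. For every $k\ge2$, some mechanism with $k$ actions has a strategy of length 2 that no list shorter than $2\sqrt{k-1}$ matches.

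By (c), no bound like Theorem 1(a) holds for error probability, or equivalently for min-entropy leakage.

### Outline

Let $Y,Y'$ be two runs of $\sigma$ on the same secret. We first choose one action for each pair of secrets and repeat it $O(l)$ times. The resulting list falls short of $Y$ by at most $O(n)\,I(X;Y'|Y)$ (Sections 3–5). We then extend it greedily, aiming at the *stronger* target $(Y,Y')$. The deficit decays geometrically (Section 2), so after $O(n\log n)$ blocks of $l$ queries the list has overtaken $Y$.

We use two standard facts. First, $U(X|Y,Z)\le U(X|Z)$ by Jensen's inequality. We may therefore assume that $\sigma$ always makes exactly $l$ queries. Second, if $Y,Z,W$ are conditionally independent given $X$, as transcripts of separate runs are, then (see [KG])
$$I(X;Y|Z,W)\le I(X;Y|Z).\tag{1}$$

## 2. Replaying a random branch

The random-branch idea is from [GNS], and the device of asking each query twice is from [BSZ]. To handle correlated answers, we combine them with a change of predictor.

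**Lemma 4.** Let $\sigma$ have length $l$, and let $Z$ be the transcript of a separate run of any strategy. Some list $\tau$ of length $l$ satisfies
$$I(X;Y_\sigma|Z)\le2n\,I(X;Y_\tau|Z).$$

*Proof.* Let $\nu_x$ be the law of the list of actions that $\sigma$ plays on secret $x$, and put $\nu=\frac1n\sum_x\nu_x$. We show that for every prior
$$I(X;Y_\sigma)\le2n\,\mathbb E_{\tau\sim\nu}\,I(X;Y_\tau).\tag{2}$$
Since $\nu$ does not depend on the prior, applying (2) to each posterior given $Z$ and averaging proves the lemma.

Run $\sigma$ and ask each query twice. The first answer $Y_t$ steers $\sigma$, and the second answer $W_t$ does not. Let $F_t=(Y_{<t},W_{<t})$, which determines the actions $A_1,\dots,A_t$. Given $X$ and $F_t$, the answers $Y_t,W_t$ are independent and identically distributed. Hence
$$I(X;Y_\sigma)\le\sum_tI(X;Y_t,W_t|F_t)\le2\sum_tI(X;W_t|F_t).$$

For a list $\tau=(a_1,\dots,a_t)$, write $M_\tau(w|x)=\prod_jM_{a_j}(w_j|x)$ and $\bar M_\tau=\sum_xp_xM_\tau(\cdot|x)$. Every conditional distribution $q$ satisfies
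$$I(X;W_t|F_t)\le\mathbb E\ln\frac{M_{A_t}(W_t|X)}{q(W_t|F_t)}.$$
Take $q(w|F_t)=\bar M_{A_{\le t}}(W_{<t},w)/\bar M_{A_{<t}}(W_{<t})$. The sum over $t$ telescopes. Given $X=x$ and the full action list $A$, the vector $W$ has law $M_A(\cdot|x)$. Therefore
$$\sum_tI(X;W_t|F_t)\le\mathbb E\ln\frac{M_A(W|X)}{\bar M_A(W)}=\sum_xp_x\,\mathbb E_{\tau\sim\nu_x}D\big(M_\tau(\cdot|x)\,\|\,\bar M_\tau\big).$$
Divergences are nonnegative and $\nu_x\le n\nu$, so this is at most $n\,\mathbb E_{\tau\sim\nu}I(X;Y_\tau)$. ∎

**Proof of the upper bound in Theorem 2.** Assume $H(X)>0$, and let $T=\lceil nH(X)/\varepsilon^2\rceil$. Starting from the empty list, append $T$ blocks of length $l$, each maximizing the increase in mutual information.

Some increase is at most $H(X)/T$. Let $Z$ be the transcript of the list just before that step. By Lemma 4, every $\sigma$ of length $l$ satisfies
$$I(X;Y_\sigma|Z)\le2nH(X)/T\le2\varepsilon^2.$$
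By Pinsker's and Jensen's inequalities, the posteriors given $Z$ and given $(Z,Y_\sigma)$ are at expected total variation distance at most $\varepsilon$. As $\omega_U$ is concave and nondecreasing,
$$U(X|Z)\le U(X|Z,Y_\sigma)+\omega_U(\varepsilon)\le U(X|Y_\sigma)+\omega_U(\varepsilon).\qquad∎$$

The lower bound is proved in Section 7.

## 3. Reduction to pairs of secrets

For a nonnegative vector $w$ with sum $|w|$, let
$$\phi(w)=\sum_xw_x\ln(|w|/w_x).$$
This function is continuous, homogeneous of degree one, and nondecreasing in each coordinate. For a pair of secrets $S=\{x,x'\}$, define
$$H_S(Z)=\sum_z\phi\big(\Pr[X=x,Z=z],\ \Pr[X=x',Z=z]\big),\qquad I_S(Y|Z)=H_S(Z)-H_S(Y,Z).$$
These are $H(X|Z)$ and $I(X;Y|Z)$ conditioned on $X\in S$ and multiplied by $\Pr[X\in S]$. We write $I_S(Y)$ when $Z$ is constant. All of them vanish if $p_xp_{x'}=0$.

**Lemma 5.** If $Y,Z$ are conditionally independent given $X$, then
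$$I(X;Y|Z)\le\sum_SI_S(Y|Z)\le(n-1)\,I(X;Y|Z).$$

*Proof.* Let $W$ be a uniformly random pair containing $X$. Then $I(X;Y|Z,W)=\frac1{n-1}\sum_SI_S(Y|Z)$, so (1) gives the second inequality.

For the first, let $G(w)=\sum_{x<x'}\phi(w_x,w_{x'})-\phi(w)$. At a positive $w$, its second derivative in the direction $(w_x\theta_x)_x$ is
$$-\sum_{x<x'}w_xw_{x'}(\theta_x-\theta_{x'})^2\Big(\frac1{w_x+w_{x'}}-\frac1{|w|}\Big)\le0.$$
So $G$ is an uncertainty measure, and $G(X|Y,Z)\le G(X|Z)$. By homogeneity, this is the first inequality. ∎

In the next two sections, fix a pair $S$ whose secrets have prior probabilities $u,v>0$. Let $P,Q$ be the laws of $Y=Y_\sigma$ under these two secrets, and put
$$h=H_S(Y),\qquad i=I_S(Y),\qquad h_0=h+i=\phi(u,v).$$

## 4. A second run gives a definite gain

**Lemma 6.** If $Y'$ is a second run of $\sigma$, then $\displaystyle I_S(Y'|Y)\ge\frac{ih}{16h_0}$.

*Proof.* Assume $i>0$. Define
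$$F(\alpha,\beta)=\sum_y\phi(\alpha P_y,\beta Q_y),\qquad J=\phi-F.$$
Then $J(\alpha,\beta)=\min_R[\alpha D(P\|R)+\beta D(Q\|R)]$. Thus $F$ and $J$ are both nonnegative, homogeneous, and nondecreasing in each argument. Moreover,
$$F(u,v)=h,\qquad J(u,v)=i,\qquad I_S(Y'|Y)=\sum_yJ(uP_y,vQ_y).$$

*Step 1: $J(t,1)/\ln(1+t)$ is nonincreasing in $t>0$.*

By continuity we may assume that $P,Q$ have full support. Since $\partial_r\phi(t,r)=\ln(1+t/r)$ and $\sum_yP_y(Q_y/P_y-1)=0$,
$$\frac{J(t,1)}{\ln(1+t)}=\sum_yP_y\int_1^{Q_y/P_y}\Big(1-\frac{\ln(1+t/r)}{\ln(1+t)}\Big)dr.$$
The function
$$t\frac d{dt}\ln\ln(1+t)=\frac t{(1+t)\ln(1+t)}$$
is decreasing, because $(1+t)\ln(1+t)$ is convex and vanishes at 0. So $\ln(1+t/r)/\ln(1+t)$ increases in $t$ when $r>1$ and decreases when $r<1$. Each oriented integral is therefore nonincreasing in $t$.

*Step 2: for each $y$, with $\alpha=uP_y$ and $\beta=vQ_y$,*
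$$\phi(\alpha,\beta)\le\frac h4\max(P_y,Q_y)+\frac{8h_0}i\,J(\alpha,\beta).\tag{3}$$

This is trivial if $P_yQ_y=0$. By symmetry assume $Q_y\ge P_y>0$, and put $t=\alpha/\beta\le u/v$. Note that $\phi(t,1)=\ln(1+t)+t\ln(1+1/t)$.

*Case $Q_y\le8P_y$.* Monotonicity gives $\phi(\alpha,\beta)\le8P_yh_0$ and $J(\alpha,\beta)\ge P_y\,i$. These imply (3).

*Case $t\ge1/32$.* Here $t\ln(1+1/t)\le6\ln(1+t)$. Indeed, for $t\ge1$ the left side is at most 1, and for $t\le1$ it is at most $t\ln33\le6t\ln2\le6\ln(1+t)$. So $\phi(\alpha,\beta)\le7\beta\ln(1+t)$. By Step 1,
$$J(\alpha,\beta)\ge\beta\ln(1+t)\,\frac i{v\ln(1+u/v)}\ge\beta\ln(1+t)\,\frac i{h_0},$$
and (3) follows.

*Case $Q_y>8P_y$ and $t<1/32$.* For all $s>0$,
$$s\ln(e/s)\le\phi(s,1)\le s\ln\big(e(1+s)/s\big).$$
Since $64t(1+t)\le e$, these bounds give $\phi(8t,1)\ge4\phi(t,1)$. Using $8\alpha\le uQ_y$, we obtain
$$4\phi(\alpha,\beta)\le\phi(8\alpha,\beta)=F(8\alpha,\beta)+J(8\alpha,\beta)\le Q_yh+8J(\alpha,\beta).$$
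This implies (3), since $i\le h_0$.

Finally, summing (3) over $y$ gives $h\le h/2+(8h_0/i)\,I_S(Y'|Y)$. ∎

## 5. For one pair, one action is nearly enough

We need a two-dimensional substitute for Markov's inequality.

**Lemma 7.** Let $r\ge4$ be an integer, $b=r^3$ and $\kappa=1+10/r$. Let $\mathcal B\subset\mathbb R_{\ge0}^2$ be compact, convex and closed downward within the quadrant, with $(1,1)\in\mathcal B$. On a finite probability space, let $\xi_1,\dots,\xi_b\in\mathbb R^2_{\ge0}$ be adapted to $(\mathcal F_j)$, with $\mathbb E[\xi_j|\mathcal F_{j-1}]\in\mathcal B$. Then
$$\Pr\Big[\sum_j\xi_j\in\kappa b\,\mathcal B\Big]\ge2^{-b-1}.$$

*Proof.* Let $\|\cdot\|$ be the norm with unit ball $\{z:(|z_1|,|z_2|)\in\mathcal B\}$. It is monotone on the quadrant. Rescale the axes so that both coordinate vectors have norm 1. Then $\|z\|_\infty\le\|z\|\le\|z\|_1$, and each coordinate of $\xi_j$ has conditional mean at most 1.

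The event $G_j=\{\|\xi_j\|_\infty\le r\}$ has conditional probability at least $1-2/r\ge1/2$. Let $\Pr'$ be the probability measure with density
$$\prod_j\frac{\mathbf 1_{G_j}}{\Pr[G_j|\mathcal F_{j-1}]}\le2^b.$$
It conditions step $j$ on $G_j$. Under $\Pr'$, the conditional mean $\mu_j$ of $\xi_j$ satisfies $\|\mu_j\|\le(1-2/r)^{-1}\le1+4/r$. Each coordinate of $\xi_j$ has conditional second moment at most $2r$. By orthogonality of martingale differences,
$$\mathbb E'\Big\|\sum_j(\xi_j-\mu_j)\Big\|\le2\sqrt{2rb}\le3b/r.$$
So $\|\sum_j\xi_j\|\le(1+4/r)b+6b/r=\kappa b$ with $\Pr'$-probability at least $1/2$. The bound on the density finishes the proof. ∎

Write $a^m$ for the list that repeats action $a$ exactly $m$ times. Part (a) below is an entropy analogue of the one-shot error bound of [KPJ]. The use of an intermediate answer distribution for each action follows [H].

**Lemma 8.** Some action $a$ satisfies $H_S(Y_{a^m})\le Ch$ in each of the following cases:

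* **(a)** $m=2l$ and $C=4$;
* **(b)** $m=\lceil(1+10/r)(l+r^3)\rceil$ and $C=e^{5r^3}$, for any integer $r\ge4$.

*Proof.* It suffices to prove $h\ge\lambda/C$ whenever $0<\lambda<\min_aH_S(Y_{a^m})$. Define
$$\mathcal K=\{(A,B)\in\mathbb R^2:\ \phi(ue^{-A},ve^{-B})\ge\lambda\}.$$
This set is closed, is closed downward, and contains the origin.

*Step 1: $\mathcal K$ is convex.*

We show that $\ln\phi(e^A,e^B)$ is concave. By homogeneity, it suffices that $s(t)=t\,\partial_t\ln\phi(t,1)\in(0,1)$ be nonincreasing. We have $s/(1-s)=t\ln(1+1/t)/\ln(1+t)$. Using $\ln(1+z)\le z$,
$$t\frac d{dt}\ln\frac s{1-s}=1-\frac1{(1+t)\ln(1+1/t)}-\frac t{(1+t)\ln(1+t)}\le1-\frac t{1+t}-\frac1{1+t}=0.$$

*Step 2: for each action $a$, with answer laws $P_a,Q_a$ under the two secrets, there is a distribution $R_a$ such that*
$$m\big(D(R_a\|P_a),\,D(R_a\|Q_a)\big)\in\mathcal K.\tag{4}$$

The common support $\mathcal Y_0$ of $P_a,Q_a$ is nonempty, since $H_S(Y_{a^m})>0$. Let $\mathcal D$ consist of the points that are coordinatewise at least $m(D(R\|P_a),D(R\|Q_a))$ for some distribution $R$ on $\mathcal Y_0$. This set is nonempty, convex and closed upward.

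Suppose that $\mathcal D\cap\mathcal K=\emptyset$. By separation, there are $s\in[0,1]$ and $c\in\mathbb R$ such that $sA+(1-s)B$ is at most $c$ on $\mathcal K$ and at least $c$ on $\mathcal D$. Put
$$\rho=\sum_{y\in\mathcal Y_0}P_a(y)^sQ_a(y)^{1-s}.$$
The distribution $R=P_a^sQ_a^{1-s}/\rho$ on $\mathcal Y_0$ satisfies $sD(R\|P_a)+(1-s)D(R\|Q_a)=-\ln\rho$. Hence $\rho^m\le e^{-c}$.

Given any $(A,B)$, put $d=\ln(\phi(ue^{-A},ve^{-B})/\lambda)$. By homogeneity $(A+d,B+d)\in\mathcal K$, so $d\le c-sA-(1-s)B$. Equivalently,
$$\phi(u\alpha,v\beta)\le\lambda e^c\alpha^s\beta^{1-s}\qquad\text{for all }\alpha,\beta>0.$$
Summing over the transcripts in $\mathcal Y_0^m$ gives $H_S(Y_{a^m})\le\lambda e^c\rho^m\le\lambda$, a contradiction. This proves (4).

Now let $R$ be the law of the transcript of $\sigma$ when each action $a$ is answered from $R_a$. Consider any fixed block of $d$ consecutive queries, and its two log-likelihood ratios, of $R$ against $P$ and of $R$ against $Q$. By (4), the chain rule and convexity,
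$$\text{their conditional mean under }R\text{, given the earlier answers, lies in }(d/m)\,\mathcal K.\tag{5}$$

*Step 3: proof of (a).*

By (5), $(A,B)=2(D(R\|P),D(R\|Q))$ lies in $\mathcal K$. Monotonicity and homogeneity give
$$\phi(uP_y,vQ_y)\ge\lambda\min(e^AP_y,\,e^BQ_y).$$
Exchanging the secrets if necessary, the event $E=\{y:e^AP_y\le e^BQ_y\}$ has $R(E)\ge1/2$. By data processing,
$$A/2=D(R\|P)\ge\tfrac12\ln\frac1{P(E)}-\ln2.$$
Hence $h\ge\lambda e^AP(E)\ge\lambda/4$.

*Step 4: proof of (b).*

Take $b,\kappa$ as in Lemma 7. Split the queries into $b$ consecutive blocks, possibly empty, each of size at most $(l+b)/b\le m/(\kappa b)$. Let $\xi_j$ be the vector of positive parts of the two log-likelihood ratios of block $j$.

Each negative part has conditional mean at most 1 under $R$, because it is bounded by the reciprocal likelihood ratio. So by (5), the conditional mean of $\xi_j$ lies in
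$$\mathcal B=\Big(\frac1{\kappa b}\mathcal K+(1,1)\Big)\cap\mathbb R^2_{\ge0}.$$
This set is bounded, since $\phi\to0$ when one argument tends to 0 and the other stays bounded. Thus Lemma 7 applies.

With $R$-probability at least $2^{-b-1}$, we have $\sum_j\xi_j\in\mathcal K+(\kappa b,\kappa b)$. The vector $(\ln(R_y/P_y),\ln(R_y/Q_y))$ is coordinatewise at most $\sum_j\xi_j$. For these transcripts, therefore,
$$\phi(uP_y,vQ_y)\ge\lambda e^{-\kappa b}R_y.$$
Summing, and using $\kappa\le7/2$, gives $h\ge\lambda e^{-\kappa b}2^{-b-1}\ge\lambda e^{-5b}$. ∎

## 6. Proof of Theorem 1

### Upper bounds

Take $(m,C)$ from either part of Lemma 8. Let $Y,Y'$ be separate runs of $\sigma$, and put $\gamma=I(X;Y'|Y)$.

For each pair $S$ with positive prior probabilities, take the list $a^m$ given by Lemma 8. Concatenate these lists, and call the transcript $Z_0$. With $i,h$ the quantities belonging to $S$, inequality (1), Lemma 8 and Lemma 6 give
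$$I_S(Y|Z_0)\le\min\{i,H_S(Z_0)\}\le\min\{i,Ch\}\le(C+1)\frac{ih}{i+h}\le16(C+1)\,I_S(Y'|Y).$$
Sum over $S$ and use both inequalities of Lemma 5:
$$I(X;Y|Z_0)\le16(C+1)(n-1)\,\gamma.$$
For the transcript $Z$ of a list, define $\Delta(Z)=H(X|Z)-H(X|Y,Y')$. Then
$$\Delta(Z_0)=H(X|Z_0)-H(X|Y)+\gamma\le I(X;Y|Z_0)+\gamma\le16(C+1)\,n\gamma.$$

For every $Z$, inequality (1) gives
$$\Delta(Z)\le I(X;Y,Y'|Z)\le2I(X;Y|Z).$$
By Lemma 4, some list $\tau$ of length $l$ has $I(X;Y_\tau|Z)\ge\Delta(Z)/(4n)$. Appending it yields
$$\Delta(Z,Y_\tau)\le\Big(1-\frac1{4n}\Big)\Delta(Z).$$
Starting from $Z_0$, do this $\lceil4n\ln(16(C+1)n)\rceil$ times. The final transcript satisfies $\Delta(Z)\le\gamma$, which says exactly that $H(X|Z)\le H(X|Y)$. Hence
$$L(n,k,l)\le\binom n2m+\big\lceil4n\ln(16(C+1)n)\big\rceil\,l.\tag{6}$$

Taking $(m,C)=(2l,4)$ proves (a).

For (b), put $q=\min\{n,l\}$. If $q<256$, use (a). Otherwise apply Lemma 8(b) with $r=\lfloor q^{1/4}\rfloor$. The right side of (6), divided by $\binom n2l$, is
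$$1+O\Big(\frac1r+\frac{r^3}l+\frac{r^3+\ln n}n\Big)=1+O(q^{-1/4}).$$

### Lower bound

Assume $k,l\ge2$. Choose a family $\mathcal E$ of $\min\{k-1,\binom n2\}$ pairs of secrets. Take the uniform prior and $0<\delta\le1/2$. The actions are as follows.

* Action $*$ returns a uniformly random member of $\mathcal E$ containing $X$, or $X$ itself if there is none.
* For $S\in\mathcal E$, action $a_S$ returns an erasure with probability $\delta$. Otherwise it returns $X$ if $X\in S$, and a uniformly random element of $S$ if $X\notin S$.

Let $\sigma$ play $*$ and, on receiving $S$, play $a_S$ for the remaining $l-1$ queries. Then $H(X|Y_\sigma)\le\delta^{l-1}\ln2$.

A list $\tau$ shorter than $N=|\mathcal E|(l-1)$ contains some $a_S$ at most $l-2$ times. Consider the following transcript. Every $*$ returns $S$, and every $a_S$ returns an erasure. Every other $a_{S'}$ returns the element of $S\cap S'$ if there is one, and a fixed element of $S'$ otherwise.

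Under both secrets in $S$, this transcript has probability at least $\delta^{l-2}(2n)^{-N}$. By monotonicity of $\phi$,
$$H(X|Y_\tau)\ge\frac{2\ln2}n\,(2n)^{-N}\delta^{l-2}.$$
For small $\delta$, this exceeds $\delta^{l-1}\ln2$ for all such lists. This proves (c).

The asymptotic formula follows from (b), (c) and $L\le kl$. ∎

## 7. Proof of Theorem 3 and of the lower bound in Theorem 2

### Part (a)

Take $l$ copies of the first action of $\sigma$ and $l-1$ copies of every other action. One can simulate $\sigma$ by reading unused answers from the transcript of this list. So the list matches $\sigma$ for every $U$.

For optimality we use a noisy variant of the envelope example in [BP]. The secret is uniform on $\{1,\dots,k\}\times\{0,1\}$, and consists of an index and a bit. If the index is $j$, action $j$ reveals the bit with probability $1-\delta$. In all other cases the bit is erased. Action 1 also always reveals the index.

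The strategy that plays action 1 and then repeats the revealed index leaves entropy
$$\frac{\ln2}k\big(\delta^l+(k-1)\delta^{l-1}\big).$$
A list with $c_j$ copies of action $j$ leaves at least $\frac{\ln2}k\sum_j\delta^{c_j}$. With $\delta=1/(k+1)$, matching forces $c_j\ge l-1$ for all $j$, with at least one strict inequality. This proves (a).

With $\delta=0$, two adaptive queries determine the secret, whereas a list of length $N$ has error probability at least $\frac12(1-N/k)$. Error at most $1/4$ requires $N\ge n/4$. This is the lower bound in Theorem 2.

### Part (b)

Let $P,Q$ denote laws under the two secrets $0,1$, and take the uniform prior. For small $\eta>0$, put
$$B=2kl,\qquad\delta_j=\eta^{B^{k-j}},\qquad\gamma_j=\eta^{B^{k+j-1}}\qquad(1\le j\le k).$$
Action $j$ returns a bit. It equals 1 with probability $\gamma_j$ under $P$, and with probability $1-\delta_j$ under $Q$. Define the uncertainty measure
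$$U(p_0,p_1)=2\sum_j\delta_j^{-(l-j+1)}\min(\gamma_j^{-1/2}p_0,\ p_1).$$
Then
$$U(X|Z)=\sum_j\delta_j^{-(l-j+1)}\Lambda_j(Z),\qquad\text{where }\Lambda_j(Z)=\sum_z\min(\gamma_j^{-1/2}P_z,\,Q_z).$$

Let $\sigma$ start with action 1 and move to the next action after each answer 1, staying at action $k$ once it gets there. Let $E_j$ be the event that action $j$ returns 1 at some time. Then $P(E_j)\le l\gamma_j$.

Outside $E_j$, there are at least $l-j+1$ zeros, all from actions $1,\dots,j$. So $Q(E_j^c)\le2^l\delta_j^{l-j+1}$. Since $\gamma_j^{1/2}\le\delta_1^l\le\delta_j^{l-j+1}$,
$$\Lambda_j(Y_\sigma)\le\gamma_j^{-1/2}P(E_j)+Q(E_j^c)\le(l+2^l)\,\delta_j^{l-j+1}.$$
Thus $U(X|Y_\sigma)\le k(l+2^l)$.

Now let $\tau$ be a list of length at most $kl$ containing some action $j$ at most $l-j$ times. Let $z$ be the transcript in which actions below $j$ return 1 and all others return 0. We have $\gamma_{j-1}^{kl}=\gamma_j^{1/2}$ for $j>1$, and $\delta_{j+1}^{kl}=\delta_j^{1/2}$ for $j<k$. Therefore
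$$P_z\ge2^{-kl}\gamma_j^{1/2},\qquad Q_z\ge2^{-kl}\delta_j^{\,l-j+1/2}.$$
It follows that
$$U(X|Y_\tau)\ge2^{-kl}\delta_j^{-1/2}\ge2^{-kl}\eta^{-1/2},$$
which exceeds $k(l+2^l)$ for small $\eta$. So every matching list has length at least $\sum_j(l-j+1)=kl-\binom k2$.

### Part (c)

Let $P,Q$ be the laws under the secrets of probability $2/3$ and $1/3$ respectively. The leakage of a transcript is $\frac13\sum_z(Q_z-2P_z)_+$.

Put $K=k-1$ and $\theta=2^{1/(2K)}$, and let $\eta>0$ be small. The actions $0,\dots,K$ have the following rare answers, which we call *signals*.

* Action 0 has signals $j=1,\dots,K$, with $Q$-probability $\eta^{3K+j}$ and likelihood ratio $Q/P=\theta^j$.
* Each action $a\ge1$ has one signal, with $Q$-probability $\eta^{6K-a}$ and likelihood ratio $\theta^{2K+1-a}$.

The remaining mass goes to a null answer, whose likelihood ratio is below 1.

Let $\sigma$ play action 0 and, after signal $j$, play action $j$. Each resulting transcript with two signals has likelihood ratio $2\theta$. So for $\sigma$,
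$$\sum_z(Q_z-2P_z)_+\ge K(1-1/\theta)\,\eta^{9K}.$$

Consider a list with $c_0$ copies of action 0 and $c_1$ other entries, where $c_0+c_1<2\sqrt K$. Its transcripts contribute to the same sum as follows, with implied constants depending only on $K$.

* Those with at most one signal, or with exactly two signals both from action 0, have ratio at most 2 and contribute nothing.
* Those with at least three signals, or with two signals from nonzero actions, contribute $O(\eta^{9K+1})$.
* Each remaining transcript has one signal $j$ from action 0 and one signal from an action $a\ge1$. It contributes nothing if $j<a$, at most $(1-1/\theta)\eta^{9K}$ if $j=a$, and $O(\eta^{9K+1})$ if $j>a$.

The total is at most $(c_0c_1+O(\eta))(1-1/\theta)\eta^{9K}$. Since $c_0c_1\le K-1$, no such list matches $\sigma$ when $\eta$ is small. ∎
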